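\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\hk}{hk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Three-profile dessins of non-positive curvature]{Counting three-profile dessins d'enfants of non-positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the asymptotic number of dessins d'enfants with prescribed ramification profiles over all three points $0$, $1$, $\infty$, when any three ramification indices $a,b,c$ over these points satisfy $1/a+1/b+1/c\le1$. If the degree is $n$ and the genus is at least $n^{1-\delta}$, this number is asymptotic to the contribution of the trivial and sign characters to the Frobenius formula. Earlier character methods give this under the strict inequality. The new case includes almost flat dessins, such as triangulations of minimum degree six in which almost all degrees equal six. There, disconnected covers outnumber connected ones by an unbounded factor, which we express through the Dedekind eta function. The proof combines an exact cancellation of the small components with a new character bound, which extends the Fomin--Lulov inequality, with a subexponential loss, to all permutations without short cycles.
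\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A cover of $\mathbb CP^1$ of degree $n$ ramified only over $0$, $1$, $\infty$ is described by permutations $\sigma_1,\sigma_2,\sigma_3\in S_n$ with $\sigma_1\sigma_2\sigma_3=1$. Connected covers, or \emph{dessins d'enfants}, correspond to transitive triples. The cycle types form the \emph{passport} $\pi=(\pi_1,\pi_2,\pi_3)$, a triple of partitions of $n=|\pi|$. The passport determines the genus:
\[
2g-2=n-\ell(\pi_1)-\ell(\pi_2)-\ell(\pi_3).
\]
Let $Z(\pi)$ be the number of triples with passport $\pi$ divided by $n!$, and define $H(\pi)$ in the same way for transitive triples. Thus $H(\pi)$ counts dessins with the weights $1/|\mathrm{Aut}|$.

When only one or two profiles are recorded, the problem is integrable. Ambj{\o}rn and Chekhov \cite{AC} identified the generating functions with generalized Kontsevich models, and Kazarian and Zograf \cite{KZ} gave a combinatorial treatment of the one-profile case. Integrability also underlies the high genus asymptotics of Budzinski and Louf \cite{BL}. Much less is known when all three profiles are fixed. This case contains the dually weighted graphs of Kazakov, Staudacher, and Wynter \cite{KSW}. Even the nonvanishing of $H(\pi)$ in prime degree was obtained only recently \cite{SWZ}.

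The main general tool is the Frobenius formula
\begin{equation}\label{Frob}
Z(\pi)=M(\pi)\sum_{\lambda\vdash n}\frac{\chi_\lambda(\pi_1)\chi_\lambda(\pi_2)\chi_\lambda(\pi_3)}{d_\lambda},
\qquad M(\pi):=\frac{n!}{z(\pi)} .
\end{equation}
Here $d_\lambda$ is the dimension of the character $\chi_\lambda$, and $z(\pi)=z_{\pi_1}z_{\pi_2}z_{\pi_3}$ is the product of the orders of the three centralizers. If $g$ is an integer, the trivial and sign characters contribute $2M(\pi)$. Our \textbf{counting problem} is to decide when $H(\pi)\sim2M(\pi)$.

Let $a,b,c$ be the smallest parts of the three profiles. If $1/a+1/b+1/c<1$, all other characters are negligible. This follows from the work of Liebeck and Shalev \cite{LiS} and Larsen and Shalev \cite{LaS}; see also \cite{MSP}. Indeed, a permutation with no cycles shorter than $m$ satisfies $|\chi_\lambda(\sigma)|\le d_\lambda^{1/m+o(1)}$, so each term in \eqref{Frob} is bounded by a negative power of $d_\lambda$. This argument fails when $1/a+1/b+1/c=1$, and we shall see that its conclusion $Z\sim2M$ is then false in general.

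We fix a \emph{Euclidean triple} $(m_1,m_2,m_3)$, that is, a permutation of $(3,3,3)$, $(2,4,4)$, or $(2,3,6)$, and put $L=\max m_i$. A part of $\pi_i$, or a cycle of $\sigma_i$, is \emph{short}, \emph{regular}, or \emph{long} if its length is less than, equal to, or greater than $m_i$. If the cover is glued from Euclidean triangles with angles $180^\circ/m_i$, these are the vertices of positive, zero, and negative curvature. Every passport with $1/a+1/b+1/c\le1$ has no short parts for some Euclidean triple. Let $r_in$ be the sum of the regular parts of $\pi_i$, and put
\[
q=r_1^{1/m_1}r_2^{1/m_2}r_3^{1/m_3},\qquad \Phi(q)=\prod_{k\ge1}\bigl(1-q^{Lk}\bigr)^{-1/L}.
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $\delta>0$ such that, uniformly over all passports $\pi$ of degree $n$ with integer genus $g\ge n^{1-\delta}$ and at most $n^\delta$ short parts,
\begin{align}
H(\pi)&=2M(\pi)\bigl(1+O(n^{-1/50})\bigr),\label{main-H}\\
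Z(\pi)&=2M(\pi)\,\Phi(q)\bigl(1+O(n^{-1/50})\bigr).\label{main-Z}
\end{align}
\end{theorem}

The long parts are arbitrary. When $g=o(n)$, almost all vertices are flat and $\log\Phi(q)$ has order $n/g$. No finite set of characters then dominates \eqref{Frob}, and the connected covers form a fraction $e^{-\Theta(n/g)}$ of all covers.

Covers of Euclidean orbifolds were previously counted with the irregular parts fixed and $n\to\infty$, by Eskin and Okounkov \cite{EO} and Engel \cite{Engel}. That limit gives Masur--Veech volumes, whose large genus asymptotics are treated in \cite{Agg,CMSZ} for Abelian differentials and posed as a problem for higher differentials in \cite{CM}. Theorem~\ref{thm:main} concerns individual degrees, with $n$ and $g$ growing together. It neither implies nor follows from those results.

The proof requires a character bound in which the loss is smaller than any exponential. The \emph{level} of $\lambda\vdash n$ is $n-\max(\lambda_1,\lambda'_1)$.

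\begin{theorem}\label{thm:char}
For every $m\ge2$ there are $C,c>0$ with the following property. Let $\sigma\in S_n$ have $s$ cycles shorter than $m$, and let $tn$ points lie in cycles longer than $m$. Then, for every $\lambda$ of level $j$,
\[
|\chi_\lambda(\sigma)|\le d_\lambda^{1/m}\exp\bigl(C(j^{3/4}+s)\log(j+2)-c\,t^2j\bigr).
\]
\end{theorem}

Fomin and Lulov \cite{FL} treated permutations whose cycles all have length exactly $m$. For unequal lengths, Teyssier and Th\'evenin \cite{TT} reduced the loss in the Larsen--Shalev bound to $d_\lambda^{O(1/\log n)}$. This can still be exponential in $j$, which is too large for our purpose.

We proceed as follows. In Sec.~\ref{s:model}, we split off the first row of the Young diagram and show that undecorated small components cancel exactly. Theorem~\ref{thm:char} is proved in Sec.~\ref{s:char}. In Sec.~\ref{s:flat}, flat geometry bounds the number of components that survive the cancellation. We prove Theorem~\ref{thm:main} in Sec.~\ref{s:general} and apply it to triangulations in Sec.~\ref{s:triang}. Two inequalities for hook lengths are derived in the appendix.

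The letters $C$ and $c$ denote positive constants that may change from line to line. In Sec.~\ref{s:char} they depend on $m$; elsewhere they are absolute.

\section{The model}\label{s:model}

We take three sets of times $p^{(i)}_k$ and write $p_\pi=p^{(1)}_{\pi_1}p^{(2)}_{\pi_2}p^{(3)}_{\pi_3}$. By \eqref{Frob},
\begin{equation}\label{Z}
\mathcal Z:=\sum_\pi Z(\pi)p_\pi=\exp\sum_\pi H(\pi)p_\pi=\sum_\lambda\hk(\lambda)\prod_{i=1}^3s_\lambda(p^{(i)}),
\end{equation}
where $\hk(\lambda)=|\lambda|!/d_\lambda$ is the product of the hook lengths. This is the formal three-matrix integral of \cite{AC} with an external field on each of the three index lines. We let $\check Z(\pi)$ denote the coefficients of $1/\mathcal Z$. Since $H\ge0$,
\begin{equation}\label{inverse}
|\check Z(\pi)|\le Z(\pi).
\end{equation}

Let $\rho$ be a triple of partitions, possibly of different sizes. We write $\pi-\rho$ for the result of deleting the parts of $\rho_i$ from $\pi_i$. A term containing $\pi-\rho$ is zero if this is impossible. Sums over $\rho$ with a condition on $|\rho|$ range over passports.

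\subsection{Splitting off the first row}

For $j<n/2$, let $Z_j(\pi)$ be the contribution to $Z(\pi)$ of the diagrams $\lambda=(h,\kappa)$ with first row $h=n-j$ and $\kappa\vdash j$. Expanding the Jacobi--Trudi determinant along its first row gives Bernstein's formula \cite[I.5, Ex.~29]{Mac},
\begin{equation}\label{Bern}
s_{(h,\kappa)}=\sum_{l\ge0}(-1)^ls_{(h+l)}\,s_{\kappa/(1^l)}
=[x^h]\ e^{\sum_kp_kx^k/k}\,s_\kappa(p_k-x^{-k}).
\end{equation}
The hook lengths in the first row give
\begin{equation}\label{Q}
\hk(h,\kappa)=h!\,\hk(\kappa)\,Q_\kappa(h),\qquad
Q_\kappa(h)=\prod_{b=1}^{\kappa_1}\Bigl(1+\frac{\kappa'_b}{h-b+1}\Bigr)
=\prod_{\square\in\kappa}\Bigl(1+\frac1{h-\mathrm{ct}(\square)}\Bigr),
\end{equation}
where the content $\mathrm{ct}(\square)$ is the column index minus the row index.

Let $X_a=\sum_{b<a}(b\,a)$ be the Jucys--Murphy elements of $S_j$. By \cite{Jucys}, $Q_\kappa(h)$ is the eigenvalue in the representation $\kappa$ of the central element
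\[
\prod_{a=1}^j\Bigl(1+\sum_{r\ge0}h^{-r-1}X_a^r\Bigr).
\]
The series converges absolutely because $h>j$. As usual for weighted Hurwitz numbers \cite{GH}, we interpret its terms as additional ramification.

A \emph{decorated cover} $Y$ of degree $u$ consists of the following data:
\begin{itemize}
\item permutations $\sigma_1,\sigma_2,\sigma_3\in S_u$, some of whose cycles are \emph{marked};
\item a collection $w$ of words: each sheet $a$ carries either nothing or one word, possibly empty, in the transpositions $(b\,a)$ with $b<a$.
\end{itemize}
We require $\sigma_1\sigma_2\sigma_3\tau=1$, where $\tau$ is the product of the words in increasing order of $a$. Let $|w|$ be the number of words plus their total length, and let $\rho(Y)$ be the triple of partitions formed by the unmarked cycles. The \emph{components} of $Y$ are the orbits of the group generated by the $\sigma_i$ and all transpositions occurring in $w$. A component is \emph{bare} if it has no marked cycle and carries no word.

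Give an unmarked $k$-cycle of $\sigma_i$ the weight $p^{(i)}_k$, a marked one the weight $-x_i^{-k}$, and $w$ the weight $h^{-|w|}$. By the Frobenius formula, the total weight of the decorated covers of degree $j$, divided by $j!$, is
\begin{equation}\label{decorated}
\sum_{\kappa\vdash j}\hk(\kappa)\,Q_\kappa(h)\prod_{i=1}^3s_\kappa\bigl(p^{(i)}_k-x_i^{-k}\bigr).
\end{equation}

\subsection{Cancellation of bare components}

Fix $\pi$ of degree $n$ and $u<n/2$, and put $h=n-u$. If $|\rho|+j=u$, all diagrams contributing to $Z_j(\pi-\rho)$ have the same first row $h$. By \eqref{Bern} and \eqref{Q}, we obtain $Z_j(\pi-\rho)$ by multiplying \eqref{decorated} by
\begin{equation}\label{vertex}
h!\,\exp\sum_{i,k}p^{(i)}_kx_i^k/k
\end{equation}
and taking the coefficient of $(x_1x_2x_3)^hp_{\pi-\rho}$.

A decorated cover splits uniquely into the union of its bare components and the rest. The conditions on words involve only the relative order of the sheets. Hence, in degrees at most $u$, the generating series of decorated covers is $\mathcal Z$ times the series of those without bare components. Summing with the coefficients $\check Z(\rho)$ removes the factor $\mathcal Z$.

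For a given $Y$ of degree $u$, the exponential in \eqref{vertex} must supply the monomial $p_{\pi-\rho(Y)}$. Its coefficient is $\prod_ix_i^{n-|\rho_i(Y)|}/z(\pi-\rho(Y))$. Together with the marks, this gives exactly $(x_1x_2x_3)^h$. We therefore put
\begin{equation}\label{wt}
\wt(Y)=(-1)^{\#\{\text{marked cycles}\}}\;h^{-|w|}\;\frac{h!}{n!}\;\frac{z(\pi)}{z(\pi-\rho(Y))}
\end{equation}
and obtain two exact identities.

\begin{lm}\label{lm:exact}
For $u<n/2$,
\[
Z_u(\pi)=M(\pi)\sum_{\deg Y=u}\frac{\wt(Y)}{u!},\qquad
\sum_{|\rho|+j=u}\check Z(\rho)Z_j(\pi-\rho)=M(\pi)\sideset{}{'}\sum_{\deg Y=u}\frac{\wt(Y)}{u!},
\]
where the prime restricts the sum to decorated covers without bare components.
\end{lm}

\begin{remark}
Expansions over diagrams with a long first row are used for surface groups in \cite{MP}, and division by the series of unramified covers is the normalization of \cite{EO}. The point of Lemma~\ref{lm:exact} is that the division is exact at each fixed length of the first row. We can therefore divide first and estimate afterwards.
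\end{remark}

\section{Characters of permutations without short cycles}\label{s:char}

In this section, cycles are called short or long by comparison with $m$, and $\gamma=1/m-1/(m+1)$. We often use that there are at most $e^{C\sqrt n}$ partitions of size at most $n$.

\subsection{Diagrams without long rows}

Let $\theta$ be a skew diagram with $D$ cells, and let $f^\theta$ be its number of standard tableaux. Let $\nu$ be a partition of $D$ with all parts at least $m+1$. By the Murnaghan--Nakayama rule, $|\chi_\theta(\nu)|$ is at most the number of ribbon tableaux of shape $\theta$ and type $\nu$.

There are at most $4^D$ tilings of $\theta$ by ribbons, since a tiling is determined by which adjacent cells lie in the same ribbon. Fix a tiling that occurs in a ribbon tableau, and let $p\le D/(m+1)$ be the number of its ribbons. The usual partial order on the cells generates a partial order $P$ on the ribbons. Each tableau with this tiling is a linear extension of $P$. We compare the number $e(P)$ of linear extensions with $f^\theta$ using the polytope argument of Kahn and Kim \cite{KK}.

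The chain polytope of $P$ consists of the nonnegative vectors $(y_r)_{r\in P}$ whose sum along every chain is at most $1$. By Stanley's theorem \cite{Stanley}, its volume is $e(P)/p!$. Let $y^*$ maximize $\prod_r y_r$ on this polytope. The first-order condition shows that the polytope lies in the simplex $\sum_r y_r/y^*_r\le p$. Hence
\[
e(P)\le\prod_r(p\,y^*_r).
\]
Assign to each cell of a ribbon $r$ the number $\frac12(y_r^*/|r|+1/D)$. A chain of cells passes through a chain of ribbons, so this point lies in the chain polytope of $\theta$. The whole box below it lies there too. Using $D!\ge(D/e)^D$ and the monotonicity of $(1+x/k)^k$ in $k$, we get
\[
f^\theta\ge(2e)^{-D}\prod_r\Bigl(1+\frac{Dy^*_r}{|r|}\Bigr)^{|r|}
\ge(2e)^{-D}\prod_r\Bigl(\frac{Dy_r^*}{m+1}\Bigr)^{m+1}\ge(2e)^{-D}e(P)^{m+1}.
\]
It follows that
\begin{equation}\label{skew}
|\chi_\theta(\nu)|\le(8e)^D(f^\theta)^{1/(m+1)}.
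\end{equation}
If $\theta$ fits in an $R\times R$ square, its chains have at most $2R$ cells. Its chain polytope then contains the cube $[0,1/2R]^D$, so
\begin{equation}\label{skew-low}
f^\theta\ge\bigl(D/(2eR)\bigr)^D.
\end{equation}

Now let $\sigma\in S_n$ have $a$ cycles of length $m$, long cycles of type $\nu$, and no short cycles. Then
\[
\chi_\lambda(\sigma)=\sum_{\mu\vdash ma}\chi_\mu(m^a)\,\chi_{\lambda/\mu}(\nu).
\]
The Fomin--Lulov inequality \cite{FL} states that
\[
|\chi_\mu(m^a)|\le\frac{a!\,m^a}{((ma)!)^{1/m}}\,d_\mu^{1/m}.
\]
By Stirling's formula, the prefactor is at most $C\sqrt n$. We apply \eqref{skew} to $\theta=\lambda/\mu$, write $1/(m+1)=1/m-\gamma$, and use \eqref{skew-low} together with $d_\mu f^{\lambda/\mu}\le d_\lambda$. This gives the following estimate, with $C_0=2e(8e)^{1/\gamma}$.

\begin{lm}\label{lm:balanced}
Let $\sigma\in S_n$ have no short cycles and $D$ points in long cycles. If $\lambda_1,\lambda'_1\le R$, then
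\[
|\chi_\lambda(\sigma)|\le e^{C\sqrt n}\,(C_0R/D)^{\gamma D}\,d_\lambda^{1/m},
\]
where the middle factor is $1$ for $D=0$.
\end{lm}

\subsection{Removing a long row}

Let $\sigma$, $s$, and $t$ be as in Theorem~\ref{thm:char}. Let $I_u(\sigma)$ be the number of $\sigma$-invariant sets of size $u$. It is the coefficient of $x^u$ in the product of $1+x^k$ over the cycle lengths $k$. At most $n/m-\gamma tn$ cycles are not short. For $0<u\le n/2$, we put $x^m=y=u/(n-u)\le1$ and find
\[
I_u(\sigma)\le2^sy^{-u/m}(1+y)^{n/m-\gamma tn}.
\]
Stirling's formula gives $y^{-u}(1+y)^n\le C\sqrt u\binom nu$, and we have $\log(1+y)\ge u/n$. Since $I_u=I_{n-u}$, for all $0\le u\le n$ we obtain
\begin{equation}\label{invariant}
I_u(\sigma)\le C\,2^s(u+1)\binom nu^{1/m}e^{-\gamma t\min(u,n-u)}.
\end{equation}

Let $\lambda=(h,\kappa)$ with $h=\lambda_1\ge\lambda'_1$ and $|\kappa|=j\ge1$. The first equality in \eqref{Bern} says that
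\begin{equation}\label{peel}
\chi_\lambda(\sigma)=\sum_l(-1)^l\sum_\mu\sum_A\chi_\mu(\sigma|_A).
\end{equation}
Here $\kappa/\mu$ is a vertical strip of size $l$, and $A$ ranges over invariant sets of size $j-l$. Put $k=\min(h,j)$, so that $\kappa'_1\le k$. By \eqref{Q} and the two inequalities in the appendix,
\begin{equation}\label{dimension}
\frac{\binom n{j-l}d_\mu}{d_\lambda}=Q_\kappa(h)\,\frac{h!}{(h+l)!}\,\frac{\hk(\kappa)}{\hk(\mu)}
\le e^{C\sqrt j\log(j+2)}\prod_{a=1}^l\frac k{h+a}.
\end{equation}
The last product is at most $1$.

If $l\le j/2$, the exponential factor in \eqref{invariant}, taken at $u=j-l$, is at most $e^{-\gamma tk/2}$. If $l>j/2$, at least $j/4$ factors in the product in \eqref{dimension} have $a\ge j/4$, and each of them is at most $4/5$. In both cases,
\[
I_{j-l}(\sigma)\,d_\mu^{1/m}\le2^sd_\lambda^{1/m}\,e^{C\sqrt j\log(j+2)-ctk}.
\]
There are at most $e^{C\sqrt j}$ diagrams $\mu$ in \eqref{peel}, which proves the next lemma.

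\begin{lm}\label{lm:peel}
Let $\lambda$ have level $j\ge1$. Suppose that $|\chi_\mu(\sigma|_A)|\le B\,d_\mu^{1/m}$ for all invariant sets $A$ with $|A|\le j$ and all $\mu\vdash|A|$. Then
\[
|\chi_\lambda(\sigma)|\le2^sB\,d_\lambda^{1/m}\exp\bigl(C\sqrt j\log(j+2)-ct\min(j,n-j)\bigr).
\]
\end{lm}

The assumption $\lambda_1\ge\lambda_1'$ has been dropped because transposing $\lambda$ changes the character value only by a sign.

\subsection{The general bound}

Fix $N\ge1$. For $n\le N$, let $B(n)$ be the maximum of $|\chi_\lambda(\sigma)|/d_\lambda^{1/m}$ over all diagrams of size at most $n$ and all permutations without short cycles.

If $\lambda_1,\lambda'_1\le N^{3/4}$, Lemma~\ref{lm:balanced} bounds this ratio by $e^{CN^{3/4}}$, since $(x/D)^D\le e^x$ for $x,D>0$. Otherwise, the level of $\lambda$ is less than $n-N^{3/4}$. The ratio is then $1$ if the level is zero, and Lemma~\ref{lm:peel} bounds it by $B(n-N^{3/4})e^{C\sqrt N\log(N+2)}$ if the level is positive. This step can be repeated at most $N^{1/4}$ times, so
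\begin{equation}\label{nosaving}
B(N)\le\exp\bigl(CN^{3/4}\log(N+2)\bigr).
\end{equation}

If $\sigma\in S_n$ has $s$ short cycles, let $\sigma^\circ$ be its restriction to the other cycles. The short cycles cover at most $ms$ points. There are at most $n^{ms}$ ways to remove that many cells from $\lambda$ one at a time, and $|\chi_{\lambda/\mu}|\le f^{\lambda/\mu}$. Hence
\begin{equation}\label{short}
|\chi_\lambda(\sigma)|\le n^{ms}\max_{\mu\subset\lambda}|\chi_\mu(\sigma^\circ)|,
\end{equation}
and $d_\mu\le d_\lambda$ for every such $\mu$.

\begin{proof}[Proof of Theorem~\ref{thm:char}]
The case $j=0$ is trivial. Put $R=n-j$.

If $R\le tn/(eC_0)$, then $j\ge n/2$. Inequality \eqref{short} and Lemma~\ref{lm:balanced} give
$|\chi_\lambda(\sigma)|\le n^{ms}e^{C\sqrt n-\gamma tn}d_\lambda^{1/m}$, which is sufficient.

Otherwise, $\min(j,R)\ge tj/(eC_0)$. By \eqref{nosaving} and \eqref{short}, Lemma~\ref{lm:peel} applies with $B=\exp(C(j^{3/4}+s)\log(j+2))$ and gives the stated bound.
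\end{proof}

\section{Dessins with few cone points}\label{s:flat}

Let $J\ge2$. Consider a dessin of degree at most $J$ whose short and long parts have total size $K$; in particular, $K\le3J$. We regard it as a branched cover of $\mathbb C/\Delta$, where $\Delta$ is the orientation-preserving Euclidean triangle group of type $(m_1,m_2,m_3)$. The pulled-back metric is flat except for a cone point at each short or long part. Its diameter is at most $CJ$. Since $\sum_i1/m_i=1$, the genus formula becomes
\begin{equation}\label{GB}
2g-2=\sum_{i=1}^3\ \sum_{k\in\pi_i}\Bigl(\frac k{m_i}-1\Bigr),
\end{equation}
and hence $2g-2\le K/2$.

Let $V$ be the set of cone points, or a single vertex of the dessin if there are none. Take a Delaunay triangulation of the flat surface with vertex set $V$ \cite{MS,BS}. Its edges are geodesic segments, and each is a chord of an immersed disc with no point of $V$ in its interior. The radius of such a disc is the distance from its center to $V$. All edges therefore have length at most $CJ$. Their number is $3(|V|+2g-2)\le5(K+1)$. As $K\le3J$, there are at most $J^{C(K+1)}$ possible combinatorial triangulations.

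Each edge develops to a segment joining two vertices of the plane tiling by triangles, and these vertices lie in a fixed lattice. Modulo $\Delta$, there are at most $CJ^2$ such segments of length at most $CJ$. The combinatorial triangulation and the edge lengths determine the oriented flat surface. The development of one edge determines the map to $\mathbb C/\Delta$ near that edge, and hence everywhere by analytic continuation. We have proved the following bound.

\begin{lm}\label{lm:flat}
Up to isomorphism, at most $J^{C(K+1)}$ dessins have degree at most $J$ and short and long parts of total size $K$.
\end{lm}

We now pass to decorated covers. Call a component \emph{flat} if it is bare and all its cycles are regular. Define the \emph{complexity} by
\[
K(Y)=|w|+(\text{total length of the cycles that are marked, short, or long}).
\]
Let $Y$ be nonempty, have degree $u\le J$ and complexity $K$, and have no flat components. Then $K\ge1$.

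At most $|w|$ sheets carry a word or occur in a transposition of $w$. An orbit of $\langle\sigma_1,\sigma_2\rangle$ containing none of these sheets is a component of $Y$, so it contains a marked, short, or long cycle. Hence the ordinary cover $(\sigma_1,\sigma_2,\sigma_3\tau)$ has at most $K$ components. Multiplication by $\tau$ affects only the cycles of $\sigma_3$ that meet its support. The short and long parts of this ordinary cover therefore have total size at most $6K$. By Lemma~\ref{lm:flat}, there are at most $J^{CK}$ possibilities for its isomorphism class.

Each class has at most $u!$ labelings. The generating function of collections of words by $|w|$ is dominated by $(1+x/(1-Jx))^J$. Evaluating it at $x=1/(2J)$ shows that at most $e(2J)^K$ collections have $|w|\le K$. Finally, $\sigma_1$, $\sigma_2$, and $w$ determine $\sigma_3$, and there are at most $(3J+1)^K$ choices of marks. This gives the estimate we need.

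\begin{lm}\label{lm:count}
There is an absolute constant $C_1$ such that, for $K\ge1$ and $J\ge2$,
\[
\sum_Y\frac1{(\deg Y)!}\le J^{C_1K},
\]
where $Y$ ranges over decorated covers of degree at most $J$ and complexity $K$ without flat components.
\end{lm}

\section{The asymptotic formula}\label{s:general}

Let $\pi$ satisfy the assumptions of Theorem~\ref{thm:main}, and let $n$ be large. Let $s\le n^\delta$ be the number of its short parts, and let $tn$ be the sum of its long parts over all three profiles. By \eqref{GB}, $2g-2\le tn/2$, so $n^{-\delta}\le t\le3$. We take $\delta\le1/1000$ so small that $10C_1\delta<1/42-1/50$, and put
\[
J=\lceil n^{10\delta}\rceil,\qquad E(u)=(u^{3/4}+s+1)\log(u+2).
\]
Then, uniformly for $u\ge J$,
\begin{equation}\label{scales}
t^2u\ge u^{4/5},\qquad E(u)=o(u^{4/5}).
\end{equation}

\subsection{Discarding high levels and large components}

We call $\theta$ a \emph{subpassport} if it is a passport made of parts of $\pi$. It has at most $s$ short parts. Define $t(\theta)$ for it in the same way as $t$ for $\pi$.

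We apply Theorem~\ref{thm:char} to each profile. The powers of $d_\lambda$ cancel because $\sum_i1/m_i=1$, and there are at most $2e^{C\sqrt j}$ diagrams of level $j$. Thus
\begin{equation}\label{level}
\sum_{\lambda\text{ of level }j}\frac{|\chi_\lambda(\theta_1)\chi_\lambda(\theta_2)\chi_\lambda(\theta_3)|}{d_\lambda}
\le e^{CE(j)-c\,t(\theta)^2j},
\qquad Z(\theta)\le M(\theta)\,e^{CE(|\theta|)}.
\end{equation}
If $\sigma_i$ has cycle type $\theta_i$, then counting invariant sets by their cycle types and using \eqref{invariant} gives
\begin{equation}\label{convolution}
\sum_{|\rho|=u}\frac{M(\rho)M(\theta-\rho)}{M(\theta)}
=\binom{|\theta|}u^{-1}\prod_{i=1}^3I_u(\sigma_i)
\le e^{CE(u)-c\,t(\theta)\min(u,|\theta|-u)}.
\end{equation}

We also need a bound for $Z(\pi-\theta)$ in terms of $u=|\theta|>J$. If $u\le tn/6$, then $t(\pi-\theta)\ge t/2$. Summing the first inequality in \eqref{level} and using \eqref{scales}, we get $Z(\pi-\theta)\le M(\pi-\theta)e^{CE(J)}$. If $u>tn/6$, we use the second inequality in \eqref{level} and note that $E(n)=o(u^{4/5})$. In both cases,
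\begin{equation}\label{giant}
Z(\pi-\theta)\le M(\pi-\theta)\,e^{o(u^{4/5})}.
\end{equation}

Let $|\rho|\le J$. We separate the covers with passport $\pi-\rho$ according to whether they have a component of degree at least $n-J$, which is then unique:
\[
Z(\pi-\rho)=\sum_{|\rho'|\le J-|\rho|}Z(\rho')H(\pi-\rho-\rho')+R(\rho).
\]
A cover counted by $R(\rho)$ has a union of components whose passport $\rho'$ satisfies $J<|\rho|+|\rho'|\le3n/4$. Indeed, if some component has degree at least $n/4$, we take its complement. Otherwise, we add components one at a time until $|\rho|+|\rho'|$ exceeds $J$.

Multiply the last identity by $\check Z(\rho)$ and sum over $|\rho|\le J$. The first term gives exactly $H(\pi)$. By \eqref{inverse},
\[
\Bigl|H(\pi)-\sum_{|\rho|\le J}\check Z(\rho)Z(\pi-\rho)\Bigr|
\le\sum_{J<|\theta|\le3n/4}Z(\pi-\theta)\sum_{|\rho|\le|\theta|}Z(\rho)Z(\theta-\rho).
\]
By \eqref{level} and \eqref{convolution}, the inner sum is at most $M(\theta)e^{CE(|\theta|)}$. We next use \eqref{giant}, then \eqref{convolution} for $\pi$, and then \eqref{scales}. The terms with $|\theta|=u$ contribute at most $M(\pi)e^{-cu^{4/5}}$ in total.

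It remains to discard from $Z(\pi-\rho)$ the diagrams of level $j>J-|\rho|$. Here $t(\pi-\rho)\ge t/2$. By \eqref{inverse}, \eqref{level}, and \eqref{convolution}, the terms with $|\rho|+j=u>J$ contribute at most
\[
M(\pi)\,e^{CE(u)-ct^2u}\le M(\pi)\,e^{-cu^{4/5}}.
\]
The remaining diagrams have a long first row or a long first column. If $\check Z(\rho)\ne0$, the product of the signs of the three profiles of $\rho$ is $1$. The same holds for $\pi$, since $g$ is an integer, and hence for $\pi-\rho$. A diagram and its transpose therefore contribute equally, and we can apply Lemma~\ref{lm:exact}. For $Z(\pi)$, only the truncation of levels with $\rho$ empty is needed. We arrive at the following expansions.

\begin{lm}\label{lm:expansion}
Under the assumptions of Theorem~\ref{thm:main},
\begin{align*}
\frac{H(\pi)}{2M(\pi)}&=\sideset{}{'}\sum_{\deg Y\le J}\frac{\wt(Y)}{(\deg Y)!}+O\bigl(e^{-cJ^{4/5}}\bigr),\\
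\frac{Z(\pi)}{2M(\pi)}&=\sum_{\deg Y\le J}\frac{\wt(Y)}{(\deg Y)!}+O\bigl(e^{-cJ^{4/5}}\bigr).
\end{align*}
\end{lm}

\subsection{Summing over decorated covers}

Let $Y$ have degree $u\le J$. Since $J^2=o(n)$, we have $h!/n!\le2n^{-u}$ in \eqref{wt}. We distribute $n^{-u}$ among the cycles by giving a $k$-cycle of $\sigma_i$ the factor $n^{-k/m_i}$. The ratio $z(\pi)/z(\pi-\rho(Y))$ is at most the product, over unmarked cycles, of $ka_{i,k}$, where $a_{i,k}$ is the multiplicity of the part $k$ in $\pi_i$. The resulting factor for a $k$-cycle of $\sigma_i$ is at most
\[
\begin{array}{ll}
n^{-k/m_i}&\text{if it is marked},\\
6n^{\delta-k/m_i}&\text{if it is unmarked and short},\\
n^{1-k/m_i}&\text{if it is unmarked and long},\\
r_i&\text{if it is unmarked and regular}.
\end{array}
\]
Each of the first three is at most $n^{-k/42}$, and $h^{-1}\le n^{-1/42}$. Thus, if the flat components of $Y$ have total degree $u_0$,
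\begin{equation}\label{wt-bound}
|\wt(Y)|\le2\,q^{u_0}\,n^{-K(Y)/42}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the first formula of Lemma~\ref{lm:expansion}, the empty cover contributes $1$. All other covers in that sum have no flat components. By \eqref{wt-bound} and Lemma~\ref{lm:count}, their total contribution is at most
\[
2\sum_{K\ge1}\bigl(J^{C_1}n^{-1/42}\bigr)^K=O(n^{-1/50})
\]
in absolute value. This proves \eqref{main-H}.

A flat component with a distinguished sheet corresponds to a torsion-free subgroup of finite index in $\Delta$. Such a subgroup is a sublattice of the translation lattice, which has index $L$ in $\Delta$. The weighted number of flat components of degree $Lk$ is therefore $\frac1{Lk}\sum_{d\mid k}d$. Exponentiating shows that the generating function of unions of flat components is $\Phi$.

In the second formula of Lemma~\ref{lm:expansion}, split each $Y$ into its flat components and the rest. By \eqref{wt-bound} and Lemma~\ref{lm:count}, the covers with $K(Y)\ge1$ contribute $O(n^{-1/50}\Phi(q))$. If $K(Y)=0$, all components are flat and
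\[
\wt(Y)=\frac{\prod_{i=1}^3\prod_{0\le l<u/m_i}(r_in-lm_i)}{n(n-1)\cdots(n-u+1)}.
\]
If every $r_i\ge n^{-1/2}$, this equals $q^u(1+O(J^2n^{-1/2}))$. The terms of $\Phi(q)$ of degree $u>J$ are negligible by \eqref{scales}, since their coefficients are at most $e^{C\sqrt u}$ and $q\le e^{-t/6}$. If some $r_i<n^{-1/2}$, then $q\le n^{-1/12}$, and both the sum over flat covers and $\Phi(q)$ equal $1+O(n^{-1/12})$. In both cases we obtain \eqref{main-Z}.
\end{proof}

\begin{remark}
Neither assumption of Theorem~\ref{thm:main} can simply be omitted. If all parts are regular, then $g=1$, and the sublattice count above shows that $H/M$ is unbounded. Next, take $n$ odd, $a=\lfloor n/4\rfloor$, $\pi_1=\pi_2=(n-a,1^a)$, and $\pi_3=(n)$. The genus is about $n/4$. In a transitive triple, $\sigma_1$ and $\sigma_2$ have no common fixed point. This holds for a fraction at most $e^{-a^2/n}$ of all pairs of these types, so $H\le ne^{-a^2/n}M$.
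\end{remark}

\section{Triangulations of non-positive curvature}\label{s:triang}

A triangulation of a closed oriented surface with $T$ triangles, loops and multiple edges being allowed, is a clean dessin of degree $n=3T$ with passport $(2^{3T/2},3^T,\nu)$. The parts of $\nu$ are the vertex degrees, and their number is $v=T/2+2-2g$. The equilateral metric has non-positive curvature precisely when all degrees are at least six.

For this passport, $M=(3T-1)!!/(3^T\,T!\,z_\nu)$. The error in \eqref{main-H} is uniform, so we can sum over $\nu$, using that the degrees exceed six by $12g-12$ in total.

\begin{cor}
Let $T$ be even, $g\ge(3T)^{1-\delta}$, and $v\ge1$. The number of genus $g$ triangulations with $T$ triangles and all vertex degrees at least six, weighted by $1/|\mathrm{Aut}|$, is
\[
\bigl(2+O(T^{-1/50})\bigr)\,\frac{(3T-1)!!}{3^T\,T!\;v!}\ [x^{12g-12}]\Bigl(\sum_{k\ge0}\frac{x^k}{k+6}\Bigr)^{v}.
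\]
The probability of each degree sequence is $1+O(T^{-1/50})$ times the probability of the same cycle type for a uniform permutation of $3T$ points with $v$ cycles, all of length at least six.
\end{cor}

\section{Conclusion}

The formula $H\sim2M$ for three-profile dessins extends from hyperbolic passports to the Euclidean boundary, and to genera smaller than the degree by a power. At that boundary, the corresponding formula for all covers acquires the modular factor $\Phi(q)$. Lemma~\ref{lm:expansion} also gives the corrections: truncating its first sum at a fixed complexity $K$ leaves an error $O(n^{-(K+1)/50})$.

We have not solved the three-profile problem in general. The constant $\delta$ is small and has not been optimized. Our estimates take absolute values of about $e^{C\sqrt n}$ terms, so they do not approach the Masur--Veech regime, where $n\to\infty$ first. Passports that have a positive density of short parts for every Euclidean triple are also outside Theorem~\ref{thm:main}. Lemma~\ref{lm:exact} remains valid for them, but spherical components invalidate the truncation in Sec.~\ref{s:general}.

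\appendix
\section{Two inequalities for hook lengths}

Let $\kappa\vdash j$ with $j\ge1$, and let $h\ge\kappa_1$. The numbers $h-b+1$ in \eqref{Q} are distinct positive integers, and there are at most $j$ of them. Using $\log(1+x)\le\sqrt x$ and the Cauchy--Schwarz inequality, we obtain
\begin{equation}
\log Q_\kappa(h)\le\sqrt{j(1+\log j)}.
\end{equation}

Now let $\kappa/\mu$ be a vertical strip of size $l$, with $l_b$ cells in column $b$. Each removed cell ends its row, so the hook lengths of the removed cells in column $b$ are $1,\dots,l_b$. A surviving cell of that column with hook length $x$ in $\mu$ has hook length $x+l_b+\varepsilon$ in $\kappa$, where $\varepsilon\in\{0,1\}$. Hence
\[
\frac{\hk(\kappa)}{\hk(\mu)}=\prod_b\Bigl(l_b!\prod_x\frac{x+l_b}x\Bigr)\cdot\prod_{\square\in\mu}\frac{x+l_b+\varepsilon}{x+l_b}.
\]
Within a column, the $\kappa'_b-l_b$ values of $x$ are distinct. The factor in parentheses is therefore at most $l_b!\binom{\kappa'_b}{l_b}\le(\kappa'_1)^{l_b}$.

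The last product is at most the product of $y/(y-1)$ over the hook lengths $y\ge2$ of $\kappa$. In one row or column these lengths are distinct and at most $j$, so they contribute at most $j$. Every cell lies in the first $\lfloor\sqrt j\rfloor$ rows or the first $\lfloor\sqrt j\rfloor$ columns. We conclude that
\begin{equation}
\frac{\hk(\kappa)}{\hk(\mu)}\le j^{2\sqrt j}\,(\kappa'_1)^l.
\end{equation}

\end{document}
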